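\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FP}{\widehat{A^*}}

\begin{document}

\title{On the group of a thin maximal bifix code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a thin maximal bifix code and let $F$ be a recurrent set. We show
that the $F$-group of $Z\cap F$ is a subgroup of the group induced by the group
of $Z$ on a subset of its domain, and that every such configuration occurs. It
follows that the characterization of $F$-charged codes by Almeida, Costa,
Kyriakoglou and Perrin remains true without its condition on degrees and without
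either of its rationality hypotheses. We also characterize the isomorphism of the
two groups by itself. When $F$ is uniformly recurrent and connected, it holds
exactly when $Z$ is $F$-charged.
\end{abstract}

\maketitle

\section{Introduction}

A thin maximal bifix code $Z$ has two basic invariants: its degree $d(Z)$, and
its group $G(Z)$, a transitive permutation group of degree $d(Z)$ found in the
syntactic monoid of $Z^*$~\cite{BPR}. Berstel, De Felice, Perrin, Reutenauer and
Rindone showed that both can be localized at a recurrent set $F$. The code
$X=Z\cap F$ has an $F$-degree $d_F(X)$, and an $F$-group $G_F(X)$ of that
degree~\cite{BDPRR}. They proved that $G_F(X)\simeq G(Z)$ when $Z$ is a group
code and $F$ is Sturmian. Kyriakoglou and Perrin extended this to uniformly
recurrent tree sets~\cite{KP}.

The most general comparison of the two groups that we know of is due to Almeida,
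Costa, Kyriakoglou and Perrin~\cite{ACKP}; see also their book~\cite{Book}. It
uses a maximal subgroup of the free profinite monoid determined by $F$. The code
$Z$ is \emph{$F$-charged} if this subgroup maps onto $G(Z)$, and $X$ is
\emph{weakly $F$-charged} if it maps onto $G_F(X)$. Their main
result~\cite[Theorem~4.8]{ACKP} states that, if $Z$ and $X$ are both rational,
then $Z$ is $F$-charged if and only if
\begin{equation}\label{eq:old}
 d_F(X)=d(Z),\qquad G_F(X)\simeq G(Z),\qquad X\text{ is weakly $F$-charged}.
\end{equation}
They remove the first condition when $F$ is uniformly recurrent and the image of
$A^+$ in the syntactic monoid of $Z^*$ is nil-simple~\cite[Theorem~4.13]{ACKP}.
For rational codes of equal degrees they also embed $G_F(X)$ in
$G(Z)$~\cite[Proposition~4.1 and Theorem~4.5]{ACKP}. Rationality is a real
restriction, since $X$ need not be rational even when $Z$ is a group
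code~\cite[Example~2.13]{ACKP}.

We determine the relationship between $G(Z)$ and $G_F(X)$ for all thin maximal
bifix codes and all recurrent sets. There is always a set $S$ of $d_F(X)$ points
such that $G_F(X)$ is a subgroup of the group induced on $S$ by its setwise
stabilizer in $G(Z)$ (Theorem~\ref{t:section}). In particular,
\begin{equation}\label{eq:ratio}
 |G_F(X)|\ \text{ divides }\ |G(Z)|
 \qquad\text{and}\qquad
 \frac{|G_F(X)|}{d_F(X)}\leq\frac{|G(Z)|}{d(Z)}.
\end{equation}
Nothing more can be said in general: every transitive group, every set $S$ and
every subgroup occur, already for group codes and uniformly recurrent sets
(Theorem~\ref{t:realization}).

We deduce that the first condition in~\eqref{eq:old} always follows from the
second. Moreover, once the two notions of charged code are expressed in terms of
finite words, the characterization holds with no rationality hypothesis
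(Theorem~\ref{t:charged}). The isomorphism $G_F(X)\simeq G(Z)$, taken alone, holds
if and only if $Z$ is charged for a canonical recurrent set $E(X)\supseteq F$
(Theorem~\ref{t:iso}). The third condition in~\eqref{eq:old} cannot be dropped in
general, but it is automatic when $F$ is uniformly recurrent and connected
(Theorem~\ref{t:connected}). This was shown in~\cite{ACKP} when $Z$ is a group
code. As a by-product, we obtain a necessary and sufficient condition for a
maximal bifix decoding to be recurrent, which refines a sufficient condition of
Costa~\cite{Costa}.

The proofs let the groups act on the parses of a finite word. The correspondence
between parses and states of the minimal automaton is
classical~\cite{BPR,BDPRR}, and return words are used to describe $F$-groups
in~\cite[Proposition~5.6]{ACKP}. What we add is a group attached to \emph{every}
word, whatever its number of parses. This allows codes of different degrees to be
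compared. Our return group is an analogue, for parses, of the stabilized return
groups of~\cite{GGLS}. The treatment of connected sets follows the use of
extension graphs in~\cite{Acyclic}, together with a coset-valued map in the spirit
of the cobounding maps of~\cite{Density}.

Section~\ref{s:prelim} fixes terminology and extends the notion of charged code
beyond the rational case. Section~\ref{s:parses} develops the action on parses,
and Section~\ref{s:main} contains the comparison theorems. Connected sets are
treated in Section~\ref{s:connected}, and the realization theorem is proved in
Section~\ref{s:realization}.

\section{Preliminaries}\label{s:prelim}

\subsection{Recurrent sets}

Let $A$ be a finite alphabet, and denote the empty word by $1$. For $u\in A^*$,
put
\[
 W(u)=uA^*\cap A^*u.
\]
A set $F\subseteq A^*$ is \emph{recurrent} if it is closed under taking factors,
contains a nonempty word, and for all $u,v\in F$ contains a word $uyv$. It is
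\emph{uniformly recurrent} if, in addition, each of its words is a factor of all
its sufficiently long words. The \emph{alphabet of $F$} is $A\cap F$.

The \emph{extension graph} of $v\in F$ is the bipartite graph on disjoint copies
of $\{a\in A\mid av\in F\}$ and $\{b\in A\mid vb\in F\}$ in which $a$ is joined to
$b$ when $avb\in F$. The set $F$ is \emph{connected} if all these graphs are
connected, and is a \emph{tree set} if they are all trees. Every nonempty finite
alphabet is the alphabet of a uniformly recurrent connected set: take an
Arnoux-Rauzy set, or $a^*$ if $a$ is the only letter.

The next theorem is needed only in Section~\ref{s:realization}. It is usually
stated for right return words, which are conjugate by $u$ in the free group to the
left return words used here.

\begin{Thm}[{\cite{Acyclic}; cf.~\cite[Theorem~2.19]{ACKP}}]\label{t:return}
Let $F$ be a uniformly recurrent connected set with alphabet $A$, and let
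$u\in F$. The words $t$ such that $tu\in F\cap W(u)$ generate the free group
on~$A$.
\end{Thm}

\subsection{Bifix codes of finite degree}

A nonempty set $X\subseteq A^+$ is a \emph{bifix code} if none of its words is a
proper prefix or a proper suffix of another. In that case, if two of the words
$x$, $y$, $xy$ belong to $X^*$, then so does the third.

A \emph{parse} of $w$ is a factorization $w=sxr$ with $s\notin A^*X$, $x\in X^*$
and $r\notin XA^*$. Let $\delta_X(w)$ be the number of parses of $w$. The
\emph{$F$-degree} of $X$ is $d_F(X)=\sup_{w\in F}\delta_X(w)$, and its
\emph{degree} is $d(X)=d_{A^*}(X)$. When $d_F(X)$ is finite, we call a word
$u\in F$ \emph{full} if $\delta_X(u)=d_F(X)$.

The bifix codes of finite degree are exactly the maximal bifix codes that are
\emph{thin}, in the sense that some word is a factor of no codeword. They include
all rational maximal bifix codes. If $Z$ is a bifix code of finite degree and $F$
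is recurrent, then $X=Z\cap F$ is a bifix code with $d_F(X)\leq d(Z)$, and $X$ is
finite when $F$ is uniformly recurrent~\cite[Theorems~4.2.8, 4.2.11
and~4.4.3]{BDPRR}.

\subsection{The group of a code}

Permutation groups act on the right. Two permutation groups are \emph{equivalent}
if a bijection between their domains conjugates one onto the other. For pairs
$K\leq L$, one bijection must serve for both groups. The symbol $\simeq$ denotes
isomorphism of abstract groups. If $G$ acts on $\Omega$ and $S\subseteq\Omega$,
then $G_S$ is the setwise stabilizer of $S$, and $G^S$ is the group of
permutations of $S$ induced by $G_S$.

For a bifix code $X$, let $Q_X$ be the set of states of the trim minimal automaton
of $X^*$, and let $i_X$ be its initial state. Thus $i_X\cdot w$ is defined if and
only if $w$ is a prefix of a word of $X^*$, and $i_X\cdot w=i_X$ if and only if
$w\in X^*$. We view the syntactic monoid $M(X^*)$, which may be infinite, as a
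monoid of partial transformations of $Q_X$. The syntactic homomorphism is denoted
by $\eta_{X^*}$.

Suppose that $X$ is contained in a recurrent set $F$ and has finite $F$-degree.
The images of the full words lie in one regular $\mathcal D$-class $J_F(X)$ of
$M(X^*)$. Its maximal subgroups, each acting on the common image of its elements,
are equivalent permutation groups, and they define the \emph{$F$-group} $G_F(X)$.
None of this requires rationality~\cite[Sections~7.1 and~7.2]{BDPRR}. For a bifix
code $Z$ of finite degree, one writes $J(Z)=J_{A^*}(Z)$ and $G(Z)=G_{A^*}(Z)$.
Every word of $F$ is a factor of a full word. Hence, for rational codes, $J_F(X)$
is the least $\mathcal J$-class meeting $\eta_{X^*}(F)$ and $J(Z)$ is the minimum
ideal, as in~\cite{ACKP}.

Suppose that the letters act on a finite set $\Omega$ as generators of a
transitive permutation group $G$. The stabilizer in $A^*$ of a point is then
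generated by a bifix code $Z$ of degree $|\Omega|$, called a \emph{group code},
and $M(Z^*)=G(Z)=G$.

\subsection{Charged codes}

Let $F$ be recurrent, let $\varphi\colon A^*\to M$ be an onto homomorphism, and
let $J$ be a $\mathcal D$-class of $M$. Say that $F$ \emph{covers} $J$ if, for
every $u\in F$, the set $\varphi(F\cap W(u))$ contains an $\mathcal H$-class
of~$J$.

We say that a bifix code $Z$ of finite degree is \emph{$F$-charged} if $F$ covers
$J(Z)$. We say that a bifix code $X\subseteq F$ of finite $F$-degree is
\emph{weakly $F$-charged} if $F$ covers $J_F(X)$.

We must check that, for rational codes, these are the notions of~\cite{ACKP}. This
is our only use of the free profinite monoid $\FP$, and the facts we need are
in~\cite[Section~2]{ACKP}. The closure $\overline F$ of $F$ in $\FP$ is closed
under taking factors, and for $u,v\in\overline F$ it contains an element $uyv$. It
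is the set of factors of the elements of a regular $\mathcal J$-class $J(F)$. In
finite and in profinite monoids, $\mathcal J=\mathcal D$ and stability holds:
$sx\mathrel{\mathcal J}s$ implies $sx\mathrel{\mathcal R}s$, and dually.

The definitions in~\cite{ACKP} are the first condition of the next proposition,
for $J=J(Z)$ and for $J=J_F(X)$ respectively.

\begin{Prop}\label{p:agree}
Suppose that $M$ is finite and that every element of $\varphi(F)$ is a factor of
the elements of $J$. Let $\hat\varphi\colon\FP\to M$ be the continuous extension
of $\varphi$, and let $H$ be a maximal subgroup of $J(F)$. Then $\hat\varphi(H)$
is a maximal subgroup of $J$ if and only if $F$ covers $J$.
\end{Prop}

\begin{proof}
Under either condition, $J$ meets $\varphi(F)=\hat\varphi(\overline F)$, and so
$\hat\varphi(J(F))\subseteq J$. Let $e$ be the idempotent of $H$.

Suppose that $\hat\varphi(H)$ is a maximal subgroup of $J$, and let $u\in F$. Some
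element $uxeyu$ belongs to $\overline F$, hence to $J(F)$. Let $H'$ be its
$\mathcal H$-class. By Green's Lemma, there are mutually inverse bijections of the
form $h\mapsto phq$ between $H$ and $H'$. Thus $|\hat\varphi(H')|=|\hat\varphi(H)|$,
and $\hat\varphi(H')$ is a whole $\mathcal H$-class of $J$. Each element of $H'$
lies in $\overline F$ and in the open set $u\FP\cap\FP u$, so it is a limit of
words of $F\cap W(u)$. Therefore $\hat\varphi(H')\subseteq\varphi(F\cap W(u))$.

Conversely, suppose that $F$ covers $J$, and let $K$ be the maximal subgroup
containing $\hat\varphi(H)$. Choose words $u_n\in F$ converging to $e$, with
$\varphi(u_n)=\hat\varphi(e)$. By stability, $\varphi(W(u_n))\cap J\subseteq K$,
whence $K\subseteq\varphi(F\cap W(u_n))$. Given $g\in K$, choose
$w_n\in F\cap W(u_n)$ with $\varphi(w_n)=g$. An accumulation point $w$ of
$(w_n)_n$ lies in $\overline F\cap e\FP\cap\FP e$. Hence $w\in J(F)$, and $w\in H$
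by stability. Since $\hat\varphi(w)=g$, we get $\hat\varphi(H)=K$.
\end{proof}

\section{Permutations of parses}\label{s:parses}

\subsection{Chains}

Let $X$ be any bifix code. The \emph{positions} of a word $w=a_1\cdots a_n$ are
the integers $0,\ldots,n$, and the \emph{label} of an interval $[p,q]$ of
positions is $w[p,q]=a_{p+1}\cdots a_q$. Call positions $p\leq q$
\emph{equivalent} if $w[p,q]\in X^*$. Since $X$ is bifix, this is an equivalence
relation. Its classes are the \emph{chains}, or \emph{$X$-chains}, of $w$, and
$P_X(w)$ denotes the set of chains.

Positions $p<q$ are consecutive elements of a chain if and only if $w[p,q]\in X$.
Cutting $w$ at the least and greatest elements of a chain gives a parse, and each
parse arises once in this way. Hence $|P_X(w)|=\delta_X(w)$.

An \emph{occurrence} of $u$ in $w$ is an interval $I$ with label $u$. Translation
of positions induces an injection
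\[
 \iota_I\colon P_X(u)\to P_X(w),
\]
so that $\delta_X(u)\leq\delta_X(w)$. We write these maps on the right. The
composite of the injections of two nested occurrences is the injection of the
resulting occurrence. An interval $I$ is \emph{spanning} if it meets every chain
of $w$, that is, if $\iota_I$ is bijective.

\begin{Lemma}\label{l:windows}
Let $[p_1,q_1],\ldots,[p_m,q_m]$ be the minimal spanning intervals of a word $w$,
with $p_1<\cdots<p_m$. Then $w[p_j,q_{j+1}]\in X$ for $1\leq j<m$.
\end{Lemma}

\begin{proof}
By minimality, $q_1<\cdots<q_m$. The set of positions strictly between $p_j$ and
$q_{j+1}$ contains no minimal spanning interval, so it misses some chain $C$. But
$C$ meets $[p_j,q_j]$ and $[p_{j+1},q_{j+1}]$. Hence $p_j$ and $q_{j+1}$ are
consecutive elements of $C$.
\end{proof}

The following basic facts (cf.~\cite[Section~4.2]{BDPRR}) are quickly recovered in
this language.

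\begin{Lemma}\label{l:basic}
Let $F$ be recurrent and let $X\subseteq F$ be a bifix code of finite $F$-degree.
\begin{enumerate}
\item Each word of $F$ is a prefix of a word of $X^*$ and a suffix of a word
of~$X^*$.
\item If $u$ is full, then $X\cap A^+uA^+=\emptyset$.
\item Some word of $X$ is full.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ be full. Every occurrence of $u$ in a word of $F$ is spanning. In a word
$vyu\in F$, the chain of $0$ therefore has an element $p\geq|v|$. This and its dual
give~(1). In a word $x\in X$, the set $\{0,|x|\}$ is a chain, which gives~(2).
Finally, a word $uyu\in F$ with $y\neq1$ has at least two minimal spanning
intervals, and~(3) follows from Lemma~\ref{l:windows}.
\end{proof}

\subsection{The group of a word}

Let $X$ again be any bifix code, and let $u$ be any word. The set $W(u)$ is a
monoid with identity $u$ under gluing:
\[
 (tu)\circ(ut')=tut'.
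\]
Put
\[
 N_X(u)=\{w\in W(u)\mid\delta_X(w)=\delta_X(u)\}.
\]
For $w\in N_X(u)$, the initial and final occurrences of $u$ induce bijections
$\iota_0,\iota_1\colon P_X(u)\to P_X(w)$. They define a permutation
\[
 \pi_u(w)=\iota_0\iota_1^{-1}
\]
of $P_X(u)$, which follows each chain from one end of $w$ to the other.

If $w,w'\in N_X(u)$, then each position of $w\circ w'$ is equivalent to a position
in the occurrence of $u$ along which the words are glued. Hence
$w\circ w'\in N_X(u)$, and $\pi_u(w\circ w')=\pi_u(w)\pi_u(w')$. Thus
\[
 \Gamma_X(u)=\pi_u(N_X(u))
\]
is a submonoid of a finite symmetric group, and so it is a group.

\begin{Lemma}\label{l:restriction}
Let $v=xuy$ with $\delta_X(v)=\delta_X(u)$, and let
$\iota\colon P_X(u)\to P_X(v)$ be the corresponding bijection. Every $w\in N_X(v)$
has the form $xw'y$ with $w'\in N_X(u)$, and
$\pi_u(w')=\iota\,\pi_v(w)\,\iota^{-1}$.
\end{Lemma}

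\begin{proof}
Deleting the prefix $x$ and the suffix $y$ of $w$ leaves a word $w'\in W(u)$, and
$\delta_X(u)\leq\delta_X(w')\leq\delta_X(w)=\delta_X(u)$. Identify $P_X(w')$ with
$P_X(w)$. If the end occurrences of $v$ in $w$ induce $\iota_0$ and $\iota_1$, then
those of $u$ in $w'$ induce $\iota\iota_0$ and $\iota\iota_1$.
\end{proof}

For a full word, the group just defined is the $F$-group.

\begin{Prop}\label{p:syntactic}
Let $F$ be recurrent, let $X\subseteq F$ be a bifix code of finite $F$-degree, and
let $u$ be full.
\begin{enumerate}
\item The formula $\theta(C)=i_X\cdot u[p,|u|]$, where $p\in C$, defines a
bijection $\theta\colon P_X(u)\to Q_X\cdot u$. If $ut\in N_X(u)$, then
$\theta(C)\cdot t=\theta(C\,\pi_u(ut))$.
\item The set $\eta_{X^*}(N_X(u))$ is the $\mathcal H$-class of $\eta_{X^*}(u)$.
Two words of $N_X(u)$ have the same image under $\eta_{X^*}$ if and only if they
have the same image under $\pi_u$.
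\item The permutation groups $\Gamma_X(u)$ and $G_F(X)$ are equivalent.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $Q$, $i$, $\eta$ and $k$ for $Q_X$, $i_X$, $\eta_{X^*}$ and $d_F(X)$. If
$p$ and $p'$ are equivalent positions of a word $w$, then
\begin{equation}\label{eq:state}
 i\cdot w[p,|w|]=i\cdot w[p',|w|],
\end{equation}
one side being defined exactly when the other is.

(1) By~\eqref{eq:state} and Lemma~\ref{l:basic}(1), $\theta(C)$ is a well-defined
state. Suppose that positions $p\leq p'$ give the same state. For some $y$, both
$u[p,|u|]y$ and $u[p',|u|]y$ lie in $X^*$, whence $u[p,p']\in X^*$. Thus $\theta$
is injective.

Given $p$, choose $x$ with $xu[0,p]\in X^*$. Then
$i\cdot u[p,|u|]=(i\cdot x)\cdot u$ lies in $Q\cdot u$. Conversely, if $q\cdot u$
is defined, there is a word $xuy\in X^*$ with $i\cdot x=q$. By
Lemma~\ref{l:basic}(2), we have $xu[0,p]\in X^*$ for some $p$, and then
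$q\cdot u=i\cdot u[p,|u|]$. So $\theta$ has image $Q\cdot u$. The formula for
$\theta(C)\cdot t$ is~\eqref{eq:state} applied to $ut$.

(2) By~(1), for $w\in N_X(u)$ the transformation $\eta(w)$ is $\eta(u)$ followed by
the permutation of $Q\cdot u$ corresponding to $\pi_u(w)$. This proves the second
assertion. Some positive power of $w$ in $N_X(u)$ has trivial permutation, and
hence has image $\eta(u)$. That power begins and ends with $w$, while $w$ begins
and ends with $u$. Therefore $\eta(w)\mathrel{\mathcal H}\eta(u)$.

For the reverse inclusion, we first claim that $\delta_X(ut)=k$ whenever $t$ is
defined at every state of $Q\cdot u$. Otherwise, let $wa$, with $a\in A$, be the
shortest prefix of $ut$ with more than $k$ chains. Then $u$ is a prefix of $w$, we
have $\delta_X(w)=k$, and the last position of $wa$ is alone in its chain. Let
$s=w[p,|w|]$ be the shortest suffix of $w$ with $k$ chains. By minimality, $p$ is
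the greatest element of its chain. So $\delta_X(sa)=k+1$, and $sa$ has no prefix
in $X$. Now $p$ is equivalent to a position $p'\leq|u|$, and
$i\cdot u[p',|u|]\in Q\cdot u$. By~\eqref{eq:state} and the hypothesis on $t$, the
state $i\cdot sa$ is defined. Thus $sa$ is a prefix of a word of $X^*$, and hence
of a word of $X$. This gives $sa\in F$, contradicting $\delta_X(sa)>k$.

Now let $h\mathrel{\mathcal H}\eta(u)$. Then $h=\eta(ut)$ for some $t$, and
$Q\cdot ut=Q\cdot u$. So $t$ permutes the finite set $Q\cdot u$. Choose $y$ with
$uyu\in F$, let $m$ be the order of $\pi_u(uyu)$, and put $t_0=(yu)^m$. By~(1),
$t_0$ fixes $Q\cdot u$ pointwise. Hence $h=\eta(utt_0)$, and $utt_0\in N_X(u)$ by
the claim.

(3) Let $K$ be a maximal subgroup in the $\mathcal L$-class of the regular element
$\eta(u)$. Its elements have image $Q\cdot u$. By Green's Lemma, the
$\mathcal H$-class of $\eta(u)$ is $\eta(u)K$. By~(1) and~(2), the permutations of
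$Q\cdot u$ induced by $K$ are exactly those corresponding to $\Gamma_X(u)$
under~$\theta$.
\end{proof}

\begin{Rmk}\label{r:transitive}
Let $Z$ be a bifix code of finite degree and let $\delta_Z(z)=d(Z)$. The classical
fact that $G(Z)$ is transitive can be read in $\Gamma_Z(z)$. Given positions $p,q$
of $z$, choose $y,y'$ with $z[p,|z|]y\in Z^*$ and $y'z[0,q]\in Z^*$. Then
$\pi_z(zyy'z)$ sends the chain of $p$ to the chain of $q$.
\end{Rmk}

\subsection{The return group}

Let $F$ be recurrent and let $X\subseteq F$ be a bifix code of finite $F$-degree.
If $u$ is full, then $F\cap W(u)\subseteq N_X(u)$, and we put
\[
 \Pi_F(u)=\pi_u(F\cap W(u))\subseteq\Gamma_X(u).
\]
Call a full word $u$ \emph{steady} if $|\Pi_F(u)|$ is as small as possible.

\begin{Prop}\label{p:return}
Every word of $F$ with a steady factor is steady. If $u$ is steady, then
$\Pi_F(u)$ is a subgroup of $\Gamma_X(u)$, and up to equivalence the pair
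$\Pi_F(u)\leq\Gamma_X(u)$ does not depend on $u$. The two groups are equal if and
only if $X$ is weakly $F$-charged.
\end{Prop}

\begin{proof}
Let $u$ be steady, and let $\iota$ be induced by an occurrence of $u$ in a word
$v\in F$. By Lemma~\ref{l:restriction}, the injection $g\mapsto\iota g\iota^{-1}$
sends $\Gamma_X(v)$ into $\Gamma_X(u)$ and $\Pi_F(v)$ into $\Pi_F(u)$. It is onto
in the first case by Proposition~\ref{p:syntactic}(3), and in the second by
minimality. So $v$ is steady, and $u$ and $v$ give equivalent pairs. Any two steady
words are factors of a common word of $F$, so they give equivalent pairs.

Let $g,h\in\Pi_F(u)$, say $g=\pi_u(v)$ with $v=xu\in F\cap W(u)$. Apply the
preceding paragraph to the final occurrence of $u$ in $v$. It provides a word
$xw'\in F\cap W(v)$ with $w'\in N_X(u)$ and $\pi_u(w')=h$. Since $xw'=v\circ w'$,
we get $gh\in\Pi_F(u)$. Hence $\Pi_F(u)$ is a group.

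By Proposition~\ref{p:syntactic}(2), the set $\eta_{X^*}(F\cap W(u))$ contains an
$\mathcal H$-class of $J_F(X)$ if and only if $\Pi_F(u)=\Gamma_X(u)$. It remains to
note that covering may be tested on steady words alone. Indeed, for each $v\in F$
there is a steady word $u\in W(v)$, and then $W(u)\subseteq W(v)$.
\end{proof}

We denote this pair of permutation groups by $H_F(X)\leq G_F(X)$, and we call
$H_F(X)$ the \emph{return group} of $X$ in $F$.

\section{Main results}\label{s:main}

We first compare the chains of a code with those of its intersection with $F$.

\begin{Lemma}\label{l:compare}
Let $Z$ be a bifix code of finite degree, let $F$ be recurrent, and let
$X=Z\cap F$. If $u\in F$ and $w\in N_X(u)$, then the $X$-chains and the $Z$-chains
of $w$ coincide. Consequently, $\Gamma_X(u)\leq\Gamma_Z(u)$.
\end{Lemma}

\begin{proof}
Since $X^*\cap F=Z^*\cap F$, we have $P_X(u)=P_Z(u)$. Each $Z$-chain of $w$ is a
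union of $X$-chains, and
\[
 \delta_Z(u)\leq\delta_Z(w)\leq\delta_X(w)=\delta_X(u)=\delta_Z(u).
\]
So the two partitions are equal. In particular, $w\in N_Z(u)$, and $\pi_u(w)$ is
the same for both codes.
\end{proof}

The word $u$ may have fewer than $d(Z)$ parses. To compare $\Gamma_Z(u)$ with
$G(Z)$, we place $u$ at both ends of a word with $d(Z)$ parses, in such a way that
both copies select the same chains.

\begin{Thm}\label{t:section}
Let $Z$ be a bifix code of finite degree, let $F$ be recurrent, and let
$X=Z\cap F$. There is a set $S$ of $d_F(X)$ points in the domain of $G(Z)$ such
that $G_F(X)$ is equivalent to a subgroup of $G(Z)^S$. In particular, $G_F(X)$ is a
quotient of a subgroup of $G(Z)$, and~\eqref{eq:ratio} holds.
\end{Thm}

\begin{proof}
Let $u\in F$ be full for $X$. By Proposition~\ref{p:syntactic}(3) and
Lemma~\ref{l:compare}, it suffices to prove the first assertion for $\Gamma_Z(u)$
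in place of $G_F(X)$. All chains below are $Z$-chains.

Choose $z_0$ with $\delta_Z(z_0)=d(Z)$, and put $t=z_0u$ and $v=ut$. Then
$vt\in N_Z(v)$. Let $m$ be the order of $\pi_v(vt)$. The $m$th power of $vt$ in
$N_Z(v)$ is $ut^{m+1}$. In this word, each position $p\leq|v|$ is therefore
equivalent to $m|t|+p$. It follows that the initial and final occurrences of $u$ in
\[
 z=ut^m
\]
induce the same injection $\iota\colon P_Z(u)\to P_Z(z)$. Let $S$ be its image, so
that $|S|=d_F(X)$. Since $\delta_Z(z)=d(Z)$, we may identify $G=\Gamma_Z(z)$ with
$G(Z)$.

Let $w\in N_Z(u)$, and form $w'=z\circ w\circ z$ in the monoid $W(u)$. This word
begins and ends with $z$, and so $w'\in N_Z(z)$. Take $C\in P_Z(u)$. The chain
$C\iota$ of the first copy of $z$ contains the chain $C$ of its final $u$. Across
$w$, this is joined to the chain $C\,\pi_u(w)$ of the initial $u$ of the second
copy of $z$. Hence
\[
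 (C\iota)\,\pi_z(w')=(C\,\pi_u(w))\,\iota .
\]
Thus $\pi_z(w')$ stabilizes $S$ and induces $\iota^{-1}\pi_u(w)\iota$ on it. This
shows that $\iota$ conjugates $\Gamma_Z(u)$ into $G^S$.

In particular, $|G_F(X)|$ divides $|G_S|$, which divides $|G|$. As $G$ is
transitive, the $|G|/|G_S|$ translates of $S$ cover its domain. Therefore
$d_F(X)\,|G|/|G_S|\geq d(Z)$, and the inequality in~\eqref{eq:ratio} follows.
\end{proof}

We can now characterize $F$-charged codes. In view of Proposition~\ref{p:agree},
the next theorem contains Theorems~4.8 and~4.13 of~\cite{ACKP}.

\begin{Thm}\label{t:charged}
Let $Z$ be a bifix code of finite degree, let $F$ be recurrent, and let
$X=Z\cap F$. The following are equivalent:
\begin{enumerate}
\item $Z$ is $F$-charged;
\item $G_F(X)\simeq G(Z)$ and $X$ is weakly $F$-charged;
\item $|G_F(X)|\geq|G(Z)|$ and $X$ is weakly $F$-charged;
\item $|H_F(X)|\geq|G(Z)|$.
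\end{enumerate}
When they hold, $d_F(X)=d(Z)$, and $G_F(X)$ and $G(Z)$ are equivalent permutation
groups.
\end{Thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (4) by Proposition~\ref{p:return}.
Assume~(4). By Theorem~\ref{t:section}, the groups $H_F(X)$, $G_F(X)$ and $G(Z)$
have the same order, and~\eqref{eq:ratio} gives $d_F(X)=d(Z)$. So $S$ is the whole
domain of $G(Z)$, and $G_F(X)$ is equivalent to $G(Z)$. Together with
Proposition~\ref{p:return}, this proves~(2) and the last assertion.

We next show that (1) also implies $d_F(X)=d(Z)$. Let $u\in F$ be full for $X$, and
let $K$ be an $\mathcal H$-class of $J(Z)$ contained in $\eta_{Z^*}(F\cap W(u))$.
The words with $d(Z)$ parses form an ideal of $A^*$, so $K$ is the
$\mathcal H$-class of $\eta_{Z^*}(z)$ for one such word $z$. By
Proposition~\ref{p:syntactic}, the set $i_Z\cdot K$ corresponds under $\theta$ to
the $\Gamma_Z(z)$-orbit of the chain of $0$. By Remark~\ref{r:transitive}, it has
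$d(Z)$ elements. On the other hand, in a word $w\in F\cap W(u)$, the position $0$
is equivalent to a position in the final occurrence of $u$. Hence
$i_Z\cdot w=i_Z\cdot u[p,|u|]$ for some $p$, and this state depends only on the
chain of $p$ in $u$. So $i_Z\cdot K$ has at most $d_F(X)$ elements, and the degrees
are equal.

To prove that (1) and (4) are equivalent, we may therefore assume that
$d_F(X)=d(Z)$. Let $u\in F$ be steady for $X$, so that $\delta_Z(u)=d(Z)$. Apply
Proposition~\ref{p:syntactic} to $Z$ and $A^*$, and use Lemma~\ref{l:compare}. We
find that $\eta_{Z^*}(F\cap W(u))$ consists of $|H_F(X)|$ elements of an
$\mathcal H$-class of $J(Z)$, and that this class has $|G(Z)|$ elements. It is the
whole class if and only if (4) holds. Since covering may be tested on steady words,
the proof is complete.
\end{proof}

\begin{Example}
Let $F$ be the set of factors of the balanced words on two pairs of parentheses
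$a,\bar a$ and $c,\bar c$. Let $a,\bar a$ act on $\{1,2,3\}$ as $(2\,3)$, let
$c,\bar c$ act as $(1\,2)$, and let $Z$ be the group code generating the stabilizer
of $1$. Then $X=Z\cap F$ is not rational~\cite[Example~2.13]{ACKP}. Given $u\in F$,
choose $x,y$ such that $xuy$ is balanced. For every $t\in\{a,c\}^*$, the word
$uytxu$ belongs to $F\cap W(u)$, and the images of these words exhaust
$M(Z^*)=S_3$. Hence $Z$ is $F$-charged. By Theorem~\ref{t:charged}, we have
$d_F(X)=3$ and $G_F(X)\simeq S_3$.
\end{Example}

To characterize the isomorphism $G_F(X)\simeq G(Z)$ by itself, we enlarge $F$ as
much as possible without changing $X$.

\begin{Prop}\label{p:envelope}
Let $Z$ be a bifix code of finite degree, let $F$ be recurrent, and let
$X=Z\cap F$. Among the recurrent sets $F'\supseteq X$ with $d_{F'}(X)$ finite,
there is a largest one, $E(X)$. For all these sets, $G_{F'}(X)$ is equivalent to
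$G_F(X)$. Moreover, $Z\cap E(X)=X$, and $X$ is weakly $E(X)$-charged.
\end{Prop}

\begin{proof}
By Lemma~\ref{l:basic}(3), for each such $F'$ the degree $d_{F'}(X)$ is the maximum
$k$ of $\delta_X$ on $X$. Fix $u\in X$ with $\delta_X(u)=k$. It is full in each
$F'$, so $G_{F'}(X)$ is equivalent to $\Gamma_X(u)$.

Let $E$ be the set of factors of the words of $N_X(u)$. Every word of $F'$ is a
factor of a word of $F'\cap W(u)\subseteq N_X(u)$, whence $F'\subseteq E$. Fix $y$
with $uyu\in F$. If $w,w'\in N_X(u)$, then $wyw'=w\circ(uyu)\circ w'$ belongs to
$N_X(u)$. So $E$ is recurrent. Since $d_E(X)=k$, it is the required largest set.

Some word $v\in N_X(u)$ is steady in $E$, by Proposition~\ref{p:return}. From
$N_X(v)\subseteq N_X(u)\subseteq E$ we get $\Pi_E(v)=\Gamma_X(v)$, so $X$ is weakly
$E$-charged.

Finally, a word of $Z\cap E$ labels the interval between two consecutive elements
of a $Z$-chain of some $w\in N_X(u)$. By Lemma~\ref{l:compare}, that chain is an
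$X$-chain, so the word belongs to $X$.
\end{proof}

\begin{Thm}\label{t:iso}
Let $Z$ be a bifix code of finite degree, let $F$ be recurrent, and let
$X=Z\cap F$. The following are equivalent:
\begin{enumerate}
\item $G_F(X)\simeq G(Z)$;
\item $|G_F(X)|\geq|G(Z)|$;
\item $Z$ is $E(X)$-charged;
\item $Z$ is $F'$-charged for some recurrent set $F'$ with $Z\cap F'=X$;
\item $G_F(X)$ and $G(Z)$ are equivalent permutation groups, so that in particular
$d_F(X)=d(Z)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The implications (5)$\Rightarrow$(1)$\Rightarrow$(2) are clear. By
Proposition~\ref{p:envelope}, Theorem~\ref{t:charged} applied to $E(X)$ gives
(2)$\Rightarrow$(3). The same proposition gives (3)$\Rightarrow$(4). If (4) holds,
then $G(Z)$ is equivalent to $G_{F'}(X)$ by Theorem~\ref{t:charged}, and hence to
$G_F(X)$.
\end{proof}

\begin{Rmk}
Theorem~\ref{t:section} fails for maximal prefix codes, even finite ones. Let
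$Z=\{aa,ab,ba,bba,bbb\}$. The word $abba$ has rank $1$ in the minimal automaton of
$Z^*$, so the group of $Z$ is trivial. If $F$ is the Fibonacci set, then
$Z\cap F=\{aa,ab,ba\}$, whose $F$-group has order $2$~\cite[Example~4.10]{ACKP}.
\end{Rmk}

\section{$F$-groups in connected sets}\label{s:connected}

In this section we show that, for uniformly recurrent connected sets, the
requirement that $X$ be weakly $F$-charged can be removed from
Theorem~\ref{t:charged}. Extension graphs enter through the following lemma.

\begin{Lemma}\label{l:constant}
Let $F$ be uniformly recurrent and let $u,v\in F$. Suppose that every word of $F$
having $v$ as a factor has a connected extension graph. Let $f$ be a function on
\[
 T(v)=\{(x,y)\mid xvy\in F\cap A^*uA^*\}
\]
such that $f(x'x,yy')=f(x,y)$ whenever both sides are defined. Then $f$ is
constant.
\end{Lemma}

\begin{proof}
If $u$ is a factor of $v$, then $(1,1)\in T(v)$ and the result is clear. This
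covers all sufficiently long $v$, so we may use descending induction on $|v|$.

For each letter $a$ with $av\in F$, the induction hypothesis for $av$ shows that
$f$ is constant on the pairs $(x,y)\in T(v)$ with $x\in A^*a$. Likewise, for each
letter $b$ with $vb\in F$, it is constant on the pairs with $y\in bA^*$. If
$avb\in F$, then these two sets of pairs meet, because $F$ is recurrent. As the
extension graph of $v$ is connected, all these constants are equal. Finally, every
pair in $T(v)$ extends to one whose first component is nonempty.
\end{proof}

\begin{Thm}\label{t:connected}
Let $F$ be uniformly recurrent and let $X\subseteq F$ be a bifix code of finite
$F$-degree.
\begin{enumerate}
\item If every full word has a connected extension graph, then $X$ is weakly
$F$-charged.
\item If $F$ is connected, then $H_F(X)=G_F(X)$, and this group is transitive.
\end{enumerate}
\end{Thm}

\begin{proof}
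Fix a steady word $u$ and put $H=\Pi_F(u)$. Two occurrences $I,I'$ of $u$ in a word
$w\in F$ are the end occurrences in a factor belonging to $F\cap W(u)$. Since $H$
is a group, it follows that
\begin{equation}\label{eq:coset}
 H\iota_I=H\iota_{I'}.
\end{equation}

(1) Let $v$ be full and let $(x,y)\in T(v)$. Take an occurrence $I$ of $u$ in
$xvy$, and let $V$ be the displayed occurrence of $v$. Then $H\iota_I\iota_V^{-1}$
is a set of bijections from $P_X(u)$ to $P_X(v)$. By~\eqref{eq:coset} it does not
depend on $I$, and so it does not change when $(x,y)$ is extended. All words of $F$
having $v$ as a factor are full. By Lemma~\ref{l:constant}, the set therefore
depends only on $v$, and we denote it by $c(v)$. We have $c(u)=H$. If $\iota$ is
induced by an occurrence of $v$ in a word $v'\in F$, then
\begin{equation}\label{eq:natural}
 c(v)\,\iota=c(v'),
\end{equation}
as is seen by computing both sides in a word of $F$ containing $v'$ and $u$.

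Now let $w\in N_X(u)$, not necessarily in $F$. Call an interval $I$ of $w$
\emph{admissible} if it is spanning and its label $v$ belongs to $F$. Then $v$ is
full, and we put $c_I=c(v)\iota_I$. By~\eqref{eq:natural}, nested admissible
intervals have the same value of $c_I$.

The initial and final occurrences of $u$ in $w$ are admissible, and each contains a
minimal spanning interval. By Lemma~\ref{l:windows}, two consecutive minimal
spanning intervals lie in a common interval whose label is in $X\subseteq F$. So
the two end occurrences are linked by a sequence of admissible intervals in which
any two neighbours are nested. This gives $H\iota_0=H\iota_1$, that is,
$\pi_u(w)\in H$. Hence $\Gamma_X(u)=H$, and Proposition~\ref{p:return} applies.

(2) The equality follows from (1). For $(x,y)\in T(1)$, let $C$ be the chain of the
position $|x|$ in $xy$. Let $f(x,y)$ be the $H$-orbit of $C\iota_I^{-1}$, where $I$
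is an occurrence of $u$ in $xy$. By~\eqref{eq:coset}, this does not depend on $I$,
and it does not change when $(x,y)$ is extended. By Lemma~\ref{l:constant}, $f$ is
constant. The pairs with $xy=u$ yield all the orbits of $H$, so there is only one
orbit.
\end{proof}

\begin{Cor}\label{c:connected}
Let $F$ be a uniformly recurrent connected set. A bifix code $Z$ of finite degree
is $F$-charged if and only if $G_F(Z\cap F)\simeq G(Z)$. More generally, this holds
if $F$ is uniformly recurrent and all its words of length at least $d(Z)-1$ have
connected extension graphs.
\end{Cor}

\begin{proof}
Necessity is part of Theorem~\ref{t:charged}. If the groups are isomorphic, then
$d_F(Z\cap F)=d(Z)$ by Theorem~\ref{t:iso}. A full word then has at least $d(Z)$
positions, and so it has length at least $d(Z)-1$. Now apply
Theorems~\ref{t:connected}(1) and~\ref{t:charged}.
\end{proof}

Transitivity of the return group has a dynamical meaning. The \emph{decoding} of
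$F$ by $X$ is the set $F\cap X^*$, regarded as a set of words over the (possibly
infinite) alphabet $X$. Decodings of uniformly recurrent tree sets by codes of
finite $F$-degree are uniformly recurrent~\cite{Decoding}. Costa proved that
decoding by a rational $F$-charged code preserves uniform recurrence, with an
analogous result for recurrence~\cite{Costa}. See~\cite{ACG} for a further
application of profinite methods to decodings. The return group gives an exact
criterion.

\begin{Prop}\label{p:decoding}
Let $F$ be recurrent and let $X\subseteq F$ be a bifix code of finite $F$-degree.
The decoding $D=F\cap X^*$ is recurrent if and only if $H_F(X)$ is transitive. In
that case, $D$ is uniformly recurrent whenever $F$ is. In particular, $D$ is
uniformly recurrent if $F$ is uniformly recurrent and connected.
\end{Prop}

\begin{proof}
Place a word $v\in F$ between two full words, inside a word of $F$. Every chain of
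the resulting word meets both full words. Hence, for each chain $C$ of $v$, there
is a word of $D$ with an occurrence of $v$ that sends $C$ to the chain of $0$.

Suppose that $D$ is recurrent. For chains $C,C'$ of a steady word $u$, take such
words $x,x'\in D$, and then a word $xyx'\in D$ with $y\in X^*$. Its factor
stretching from the chosen occurrence of $u$ in $x$ to that in $x'$ gives an
element of $\Pi_F(u)$ sending $C$ to $C'$.

Conversely, suppose that $H_F(X)$ is transitive, and let $x\in D$. Say that a chain
\emph{carries} $x$ if it contains both ends of an occurrence of $x$. Choose a
steady word $v_x$ with as many chains carrying $x$ as possible. At least one chain
$C'$ carries $x$. If some chain $C$ did not, then a word $w\in F\cap W(v_x)$ with
$C\,\pi_{v_x}(w)=C'$ would contradict the choice of $v_x$. So every chain of $v_x$
carries $x$.

In a word of $D$, the chain of $0$ meets every occurrence of $v_x$. Hence a word of
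$D$ with the factor $v_x$ lies in $X^*xX^*$, and one with a factor $v_xyv_{x'}$
lies in $X^*xX^*x'X^*$. Words of the latter kind exist by the first paragraph, so
$D$ is recurrent. If $F$ is uniformly recurrent, then all long words of $D$ have the
factor $v_x$, so $D$ is uniformly recurrent. The last assertion follows from
Theorem~\ref{t:connected}(2).
\end{proof}

\section{Realization of $F$-groups}\label{s:realization}

We have obtained inclusions of permutation groups
\[
 H_F(X)\leq G_F(X)\leq G(Z)^S,
\]
with $G(Z)$ transitive. Our last result shows that these groups satisfy no other
constraint.

\begin{Thm}\label{t:realization}
Let $G$ be a transitive permutation group on a finite set $\Omega$, let
$S\subseteq\Omega$ be nonempty, and let $K\leq L\leq G^S$. There are an alphabet
$A$, a group code $Z\subseteq A^+$ with $G(Z)=G$, and a uniformly recurrent set
$F\subseteq A^*$ such that, for $X=Z\cap F$, the pair $H_F(X)\leq G_F(X)$ is
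equivalent to $K\leq L$. If $\Omega$ is the only block of $G$ containing $S$, then
$F$ may be taken with alphabet~$A$.
\end{Thm}

\begin{proof}
Fix $i\in S$ and put $U=\{g\in G\mid i\in S\cdot g\}$. Let $A_0$ consist of the
following distinct letters, acting on $\Omega$:
\begin{itemize}
\item for $g\in U$, letters $a_g$ and $b_g$, acting as $g$ and $g^{-1}$;
\item for $\ell\in L$, a letter $c_\ell$, acting as an element of $G_S$ that
induces $\ell$;
\item for $\kappa\in K$, a letter $e_\kappa$, acting as an element of $G_S$ that
induces $\kappa$.
\end{itemize}
Obtain $A$ from $A_0$ by adding letters, if necessary, until the letters generate
$G$. The group generated by $U$ contains the stabilizer of $i$. The orbit of $i$
under this group is therefore a block, and it contains $S$. If that block is
$\Omega$, then $U$ generates $G$ and we take $A=A_0$. Let $Z$ be the group code
generating the stabilizer of $i$ in $A^*$.

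Put $B=\{e_\kappa\mid\kappa\in K\}$ and
$Y=\{a_gb_g\mid g\in U\}\cup\{c_\ell\mid\ell\in L\}\cup B$. The action on $S$
defines a homomorphism $\rho\colon Y^*\to L$. If $w\in Y^*$ and $p$ is a position of
$w$, then the definition of $U$ ensures that there is a unique $\lambda_w(p)\in S$
with
\[
 \lambda_w(p)\cdot w[0,p]=i.
\]
The nonempty fibres of $\lambda_w$ are the $Z$-chains of $w$, so
$\delta_Z(w)\leq|S|$. Let $v$ be the product of all the words $a_gb_g$, in any
order. Then $\rho(v)=1$, and $\lambda_v$ is onto because $G$ is transitive. Hence,
for every $u\in Y^*$ having $v$ as a factor, $\lambda_u$ identifies $P_Z(u)$ with
$S$. If $t\in Y^*$ and $tu\in W(u)$, then $\lambda_{tu}(p)=\lambda_u(p)$ and
$\lambda_{tu}(|t|+p)\cdot t=\lambda_u(p)$ for $p\leq|u|$. With this identification,
we get
\begin{equation}\label{eq:rho}
 \pi_u(tu)=\rho(t).
\end{equation}

Let $r$ be the product of the words $vc_\ell\,vc_{\ell^{-1}}$ for $\ell\in L$, so
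that $\rho(r)=1$. Define a homomorphism $\psi\colon B^*\to A^*$ by $\psi(e)=er$ for
$e\in B$. Take a uniformly recurrent connected set $F_1$ with alphabet $B$, and let
$F$ be the set of factors of the words of $\psi(F_1)$. Then $F$ is uniformly
recurrent with alphabet $A_0$. We have $d_F(X)=|S|$, and $v$ is full. Since
$vc_\ell v\in F$ for all $\ell\in L$, equation~\eqref{eq:rho} gives
$L\leq\Gamma_X(v)$.

By Proposition~\ref{p:return}, there is a nonempty word $m\in F_1$ such that
$u=\psi(m)$ is steady. We show that $\Gamma_X(u)=L$ and $\Pi_F(u)=K$. Both are
trivial if $|S|=1$, so assume that $|S|\geq2$.

Let $w=tu\in N_X(u)$. We claim that each factor $w[p-1,p+1]$ of length two belongs
to $F$. This is clear if it lies within one of the end occurrences of $u$.
Otherwise $|u|\leq p\leq|w|-|u|$. An $X$-chain not containing $p$ meets both end
occurrences, so it has elements on both sides of $p$. Thus $w[p-1,p+1]$ is a factor
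of a word of $X$, which proves the claim. In particular, $w\in A_0^*$. Moreover, in
$w$ a letter $a_g$ can be followed only by $b_g$, and $b_g$ can be preceded only by
$a_g$. Both $w$ and its final $u$ begin with a letter of $B$, so $t\in Y^*$. By
Lemma~\ref{l:compare} and~\eqref{eq:rho}, we obtain $\Gamma_X(u)\leq L$. As
$|\Gamma_X(u)|=|\Gamma_X(v)|\geq|L|$, equality holds.

The letters of $B$ do not occur in $r$. Hence $tu\in F\cap W(u)$ if and only if
$t=\psi(n)$ for some word $n$ with $nm\in F_1\cap W(m)$. By~\eqref{eq:rho}, the set
$\Pi_F(u)$ consists of the corresponding elements $\rho(\psi(n))=\rho(n)$. They
generate $K$ by Theorem~\ref{t:return}. Since $\Pi_F(u)$ is a group, it equals $K$.
\end{proof}

\begin{Example}
Let $G$ be nontrivial and take $S=\Omega$. For $K=1$ and $L=G$, the groups $G_F(X)$
and $G(Z)$ are isomorphic, but $X$ is not weakly $F$-charged. For $K=L=1$, the code
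$X$ is weakly $F$-charged and $d_F(X)=d(Z)$, but the groups are not isomorphic. So
neither half of condition~(2) of Theorem~\ref{t:charged} can be omitted, even for
group codes and uniformly recurrent sets with alphabet $A$.

Now let $G$ act on itself by right multiplication, let $S$ be any subgroup, and
take $L=G^S$. Then $|G_F(X)|=d_F(X)=|S|$ and $|G(Z)|=d(Z)=|G|$. Hence the inequality
in~\eqref{eq:ratio} can be an equality even when the degrees differ.
\end{Example}

\begin{thebibliography}{ACKP20b}

\bibitem[ACG26]{ACG}
J.~Almeida, A.~Costa, and H.~Goulet-Ouellet, \emph{Profinite approach to S-adic
shift spaces II: Invertible directive sequences}, arXiv:2611.04737, 2026.

\bibitem[ACKP20a]{ACKP}
J.~Almeida, A.~Costa, R.~Kyriakoglou, and D.~Perrin, \emph{On the group of a
rational maximal bifix code}, Forum Math. \textbf{32} (2020), 553--576. Statement
numbers refer to the preprint arXiv:1811.03185.

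\bibitem[ACKP20b]{Book}
J.~Almeida, A.~Costa, R.~Kyriakoglou, and D.~Perrin, \emph{Profinite semigroups and
symbolic dynamics}, Lecture Notes in Mathematics, vol.~2274, Springer, 2020.

\bibitem[BDP$^+$12]{BDPRR}
J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer, and G.~Rindone, \emph{Bifix
codes and Sturmian words}, J. Algebra \textbf{369} (2012), 146--202.

\bibitem[BPR10]{BPR}
J.~Berstel, D.~Perrin, and C.~Reutenauer, \emph{Codes and automata}, Cambridge
University Press, 2010.

\bibitem[BDD$^+$15a]{Acyclic}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, and
G.~Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. \textbf{176}
(2015), 521--550.

\bibitem[BDD$^+$15b]{Decoding}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer, and
G.~Rindone, \emph{Maximal bifix decoding}, Discrete Math. \textbf{338} (2015),
725--742.

\bibitem[BGN$^+$24]{Density}
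V.~Berth\'e, H.~Goulet-Ouellet, C.-F.~Nyberg Brodda, D.~Perrin, and K.~Petersen,
\emph{Density of group languages in shift spaces}, arXiv:2403.17892, 2024.

\bibitem[Cos22]{Costa}
A.~Costa, \emph{A profinite approach to complete bifix decodings of recurrent
languages}, arXiv:2208.11768, 2022.

\bibitem[GGLS24]{GGLS}
F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy, and P.~Stas, \emph{Stability properties
for subgroups generated by return words}, arXiv:2410.12534, 2024.

\bibitem[KP17]{KP}
R.~Kyriakoglou and D.~Perrin, \emph{Profinite semigroups}, arXiv:1703.10088, 2017.

\end{thebibliography}

\end{document}
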